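# Power-Law Convergence of Density Matrix Renormalization for 2D Classical Models at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Synopsis**

We consider interaction round a face (IRF) models that have the symmetry of the square and are positive across its diagonals. All isotropic nearest-neighbor models with a symmetric bond weight belong to this class. We prove that the best $m$-state renormalized transfer matrix gives the free energy with error $O(m^{-\gamma})$, where $\gamma>0$ and the implied constant depend only on the number of spin states. No gap, mixing condition, correlation inequality or solvability is assumed, so critical points are included. The proof also gives a finite-size bound of optimal order, a logarithmic bound on the entropy of the density matrix, and a polynomial-time algorithm for the free energy.

---

Nishino$^{1)}$ carried White's density matrix renormalization group (DMRG)$^{2)}$ over to two-dimensional classical models, replacing each half of the row transfer matrix by a matrix with an $m$-state block spin. The scheme is closely related to Baxter's variational approximation.$^{3,4)}$ Nishino's test on the Ising model was very accurate away from the critical point and lost accuracy near it. This raises the question of how large $m$ must be when nothing is known about the correlation length.

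The existing answers need extra information. The density matrix spectrum is known for noncritical solvable models,$^{5)}$ and its entropy is bounded for gapped quantum chains.$^{6)}$ At criticality, power laws in $m$ are supported by numerical data and scaling arguments.$^{7)}$ Reflection symmetry gives convergent bounds on the free energy,$^{8)}$ but their cost is exponential in the width of the system. Algorithms that reach accuracy $\epsilon$ in time polynomial in $1/\epsilon$ have been obtained under spatial mixing conditions,$^{9)}$ and for particular models away from their critical points.$^{10)}$ For general IRF weights the free energy need not even be computable.$^{11)}$ In this paper we derive a power law in $m$ from symmetry and positivity alone.

Let $w(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ be the weight of a face, with its $n$-state spins listed counterclockwise from the top left. We assume that $w$ is invariant under cyclic shifts, and that for fixed $\sigma_1,\sigma_3$ it is a real positive semidefinite matrix in $(\sigma_2,\sigma_4)$. A symmetric bond weight $v\ge0$ gives $w=\prod_i v(\sigma_i,\sigma_{i+1})^{1/2}$, for which this matrix has the form $uu^T$. Thus fields, antiferromagnetic couplings and hard constraints are all allowed.

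It is convenient to move the variables to the edges. Let $h_a$, $a=1,\dots,q=n^2$, be the matrices $\frac12[(1+i)e_{st}+(1-i)e_{ts}]$, where $e_{st}$ are the matrix units. They are Hermitian and orthonormal. Put
$$
W_{abcd}=\sum_{\sigma}w(\sigma_1,\sigma_2,\sigma_3,\sigma_4)\,
h_a(\sigma_1,\sigma_2)h_b(\sigma_2,\sigma_3)h_c(\sigma_3,\sigma_4)h_d(\sigma_4,\sigma_1).
\tag{1}
$$
The labels $a,b,c,d$ belong to the left, bottom, right and top edges. Summing over the label of a common edge identifies the spins of the two adjacent faces, so the model is unchanged. A Gram factorization of $w$ in $(\sigma_2,\sigma_4)$ turns our assumptions into
$$
W_{abcd}=W_{bcda},\qquad W_{abcd}=\sum_k B^k_{ab}\overline{B^k_{dc}} .
\tag{2}
$$
From now on $W$ is any nonzero tensor satisfying eq.(2), with any $q$. In particular,
$$
W_{abcd}=W_{bcda}=\overline{W_{dcba}} .
\tag{3}
$$
We call a tensor *symmetric* if it satisfies the weaker condition (3).

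The matrices $(W^{ac})_{db}=W_{abcd}$ are Hermitian and obey $W^{ca}=\overline{W^{ac}}$. The open row and the periodic transfer matrix of width $N$ are
$$
R^{(N)}_{ac}=\sum_{a_1,\dots,a_{N-1}}W^{aa_1}\otimes W^{a_1a_2}\otimes\cdots\otimes W^{a_{N-1}c},
\qquad T_N=\sum_aR^{(N)}_{aa}.
\tag{4}
$$
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $\lambda_N=\|T_N\|$. Rotating a torus gives ${\rm Tr}\,T_M^N={\rm Tr}\,T_N^M$. Hence $\lambda_M^N\le q^N\lambda_N^M$ for even $M,N$, and the partition function per face
$$
\kappa=\lim_{N\ \rm even}\lambda_N^{1/N}=\inf_{N\ \rm even}\lambda_N^{1/N}
\tag{5}
$$
exists.

A renormalized half row is a nonzero tuple $F=(F_1,\dots,F_q)$ of Hermitian $m\times m$ matrices. The $nm\times nm$ matrix $\sum_aF_a\otimes h_a$ plays the role of $\tilde T_L$ in ref.1. The $m$-state variational approximation$^{3)}$ to $\kappa$ is
$$
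\kappa_m=\max_F\frac{\big\|\sum_{ac}F_a\otimes W^{ac}\otimes\overline{F_c}\big\|}{\big\|\sum_aF_a\otimes\overline{F_a}\big\|}.
\tag{6}
$$
The matrix in the numerator is Nishino's product form $\tilde T_LW\tilde T_R$.

**Theorem.** *Let $W$ satisfy eq.(2), and put $\ell=\log 2q$ and $g=100\,\ell^2$.*

*(A) For every even $M\ge2$,*
$$0\le\log\lambda_M-M\log\kappa\le g/M .$$

*(B) Let $N$ be even, and let $\Omega$ be a unit eigenvector of $T_N$ with eigenvalue $\pm\lambda_N$. Its density matrix $\rho_j$ on $j$ consecutive edges satisfies*
$${\rm Tr}\,\rho_j^{1/2}\le(2j)^{3g}.$$
*Hence its entropy is at most $6g\log 2j$, and the weight discarded by keeping $m$ states is at most $(2j)^{6g}/m$.*

*(C) For every $m\ge2^{7g}$,*
$$0\le\log\kappa-\log\kappa_m\le2\ell\,m^{-1/(7g)} .$$

*(D) Fix $q$, and let the entries of $W$ have rational real and imaginary parts. A deterministic block-spin algorithm computes $\log\kappa$ within $\epsilon$ in time polynomial in $1/\epsilon$ and in the bit length of $W$.*

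The main step is Lemma 3. It says that a state whose entanglement entropy changes by $s$ across one face loses an amount of order $s^2$ in the logarithm of its weight. This plays a role similar to that of Gaussian domination$^{12)}$ for continuous spins. We deduce (A) from it, and the other statements from (A).

We first recall a norm from operator space theory.$^{13)}$ For a tuple $F$ of possibly rectangular matrices, put
$$
\Phi_F(X)=\sum_aF_aXF_a^\dagger,\qquad |F|^2=\Big\|\sum_aF_a\otimes\overline{F_a}\Big\| .
\tag{7}
$$
Thus $|F|^2$ is the norm of $\Phi_F$ with respect to $\|\cdot\|_2$. We have
$$
|F|^2=\max_{\|\alpha\|_4=\|\beta\|_4=1}\sum_a\|\alpha F_a\beta\|_2^2,
\qquad
\Big\|\sum_aF_a\otimes G_a\Big\|\le|F|\,|G| .
\tag{8}
$$
Indeed, the first sum equals ${\rm Tr}\,\alpha^\dagger\alpha\,\Phi_F(\beta\beta^\dagger)\le|F|^2$. Conversely, a matrix element of $\sum_a F_a\otimes G_a$ has the form $\sum_a{\rm Tr}\,YF_aXG_a^T$ with $\|X\|_2=\|Y\|_2=1$. Factor each of $X,Y$ into two matrices of unit 4-norm and apply the Schwarz inequality. The case $G=\overline F$ completes the first relation, and general $G$ then gives the second.

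By eqs.(7) and (8), $|F|$ is a norm that is unchanged by adjoints and transposes. It does not increase when the matrices are compressed to subspaces, or when a contraction acts on the label $a$. Moreover,
$$\max_a\|F_a\|\le|F|\le\Big(\sum_a\|F_a\|^2\Big)^{1/2},\qquad |F\oplus G|=\max(|F|,|G|).$$

We also use a *fixed-point test*: if $X,Y$ are positive definite, $\Phi_F(X)=Y$ and $\Phi_{F^\dagger}(Y)=X$, then $|F|=1$. To see this, note that the positive map $\Phi_{F^\dagger}\Phi_F$ fixes $X$ and therefore has bounded powers. Being self-adjoint, it has norm one.

Adding a face to a half row gives the tuple $(FW)_c=\sum_aF_a\otimes W^{ac}$. The first lemma is Baxter's variational principle, which we prove by the usual method of repeated reflections.$^{12)}$

**Lemma 1.** *For symmetric $W$ and any tuple $F$, we have $|FW|\le\kappa|F|$. The same holds for a column of $h$ faces, with $\kappa^h$ in place of $\kappa$.*

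*Proof.* Let $f_j=|FW^j|$. Since $W^{ca}=\overline{W^{ac}}$, the operator $\sum_c(FW^i)_c\otimes\overline{(FW^j)_c}$ depends only on $i+j$, up to the order of its tensor factors. Equation (8) therefore gives $f_j^2\le f_{j-1}f_{j+1}$. If $f_1>0$, it follows that $f_j\ge f_0(f_1/f_0)^j$.

The same symmetry shows that $R^{(j)}$, as a tuple with label $(a,c)$, has $|R^{(j)}|^2=\lambda_{2j}$. Hence $f_j\le q^{3/2}f_0\lambda_{2j}^{1/2}$, and $j\to\infty$ gives $f_1\le\kappa f_0$. For a column of $h$ faces, replace $T_{2j}$ by $T_{2j}^h$ and $q$ by $q^h$. ∎

In particular $\kappa>0$, and we rescale $W$ so that $\kappa=1$. Lemma 1 and eq.(8) give
$$
\Big\|\sum_{ac}F_a\otimes R^{(j)}_{ac}\otimes G_c\Big\|\le|F|\,|G| .
\tag{9}
$$
For $j=1$ this shows that $\kappa_m\le\kappa$.

Next let $\psi$ be a unit vector in $\mathcal L\otimes\mathbb C^q\otimes\mathcal R$, where $\mathcal L$ and $\mathcal R$ have arbitrary finite dimensions. Regard it as a tuple of matrices $\psi_b:\mathcal R\to\mathcal L$. Its reduced density matrices are $\rho_L=\sum_b\psi_b\psi_b^\dagger$ and, up to a transposition, $\rho_R=\sum_b\psi_b^\dagger\psi_b$. With $S(\rho)=-{\rm Tr}\,\rho\log\rho$, define
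$$s(\psi)=S(\rho_R)-S(\rho_L).$$
We need a continuity bound for $s$ that is linear in the distance. A quantum-classical version appears in ref.14, and a related variance estimate in ref.15.

**Lemma 2.** *The function $s$ is $2\ell$-Lipschitz for the geodesic distance on the unit sphere.*

*Proof.* Enlarge the spaces so that $\dim\mathcal L=\dim\mathcal R$. By continuity it suffices to treat great circles through a point where $\rho_L$ and $\rho_R$ are invertible. On such a circle they are invertible at all but finitely many points.

Let $H=\log\rho_L-\log\rho_R$, with the two terms acting on their respective tensor factors. At unit speed, $\dot s=2\,{\rm Re}\langle\dot\psi|H|\psi\rangle$, so $|\dot s|\le2\langle H^2\rangle^{1/2}$.

The vector $\rho_R^{-1/2}\psi$ reduces to a projector $P$ on $\mathcal L\otimes\mathbb C^q$. Hence $\langle e^H\rangle={\rm Tr}\,P(\rho_L\otimes1)\le q$, and likewise $\langle e^{-H}\rangle\le q$. Since $y\mapsto\cosh\sqrt y$ is convex, $\cosh(\langle H^2\rangle^{1/2})\le q$. Thus $\langle H^2\rangle^{1/2}\le\ell$. ∎

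The next lemma is the only place where positivity across the diagonal is used.

**Lemma 3.** *Let $F$ be a Hermitian tuple on $\mathcal L$ and $G$ a tuple on $\mathcal R$, with $|F|,|G|\le1$. For every unit vector $\psi$,*
$$
t:=\Big|\sum_{abcd}W_{abcd}\,{\rm Tr}\,F_a\psi_bG_c\psi_d^\dagger\Big|
\le\exp\Big(-\frac{s(\psi)^2}{2g}\Big).
\tag{10}
$$

*Proof.* We show that $\psi$ and a vector with $s=0$ are both close to the square of an enlarged corner matrix. Assume $t>0$, and compress $F,G$ to the supports of $\rho_L,\rho_R$. Write
$$
\psi_b=Cx_bD,\qquad C=\rho_L^{1/4},\qquad D=\rho_R^{1/4}.
\tag{11}
$$
Then $\|C\|_4=\|D\|_4=1$. Since $\Phi_x(D^2)=C^2$ and $\Phi_{x^\dagger}(C^2)=D^2$, the fixed-point test gives $|x|=1$.

For composable tuples $u,v,y,z$ of norm at most one, acting on or between $\mathcal L$ and $\mathcal R$, define
$$
[u,v,y,z]=\sum_{abcd}W_{abcd}\,{\rm Tr}\,u_aKv_bKy_cKz_dK .
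\tag{12}
$$
Here each $K$ stands for $C$ or $D$, according to the space on which it acts. The bracket is cyclic, and its modulus is at most one by eqs.(8) and (9).

By eq.(2) the bracket equals $\sum_k{\rm Tr}\,J_k(u,v)J_k(z^\dagger,y^\dagger)^\dagger$, where
$$J_k(u,v)=\sum_{ab}B^k_{ab}\,K^{1/2}u_aKv_bK^{1/2}.$$
The Schwarz inequality gives
$$|[u,v,y,z]|^2\le[u,v,v^\dagger,u^\dagger]\,[z^\dagger,y^\dagger,y,z]\le[u,v,v^\dagger,u^\dagger].$$
We apply this to $t=|[F,x,G,x^\dagger]|$, shift the result cyclically, and apply it again. This yields
$$
[F,F,x,x^\dagger]\ge t^2,\qquad[F,F,F,F]\ge t^4 .
\tag{13}
$$

The enlarged corner is the operator $E$ on $\mathcal L\otimes\mathbb C^q$ with blocks
$$E_{dc}=\sum_{ab}W_{abcd}\,F_aCF_b .$$
It is Hermitian by eq.(3), and
$$(E^2)_{de}=\sum W_{abcd}\,W_{ca'b'e}\;F_a\,(CF_bF_{a'}C)\,F_{b'} .$$
Thus $E^2$ arises by applying an operator of the form (9), with $j=2$, to the vector $(CF_bF_{a'}C)_{ba'}$. The squared norm of this vector is ${\rm Tr}\,C^2\Phi_F^2(C^2)\le1$. Therefore $\|E^2\|_2\le1$.

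Let $y$ be either $x$ or $F$. Form the block columns $Y=(Cy_dK)_d$ and $Y'=(Cy_d)_d$. They satisfy $\|Y\|_2\le1$ and $\|Y'\|_4^2=\|\Phi_{y^\dagger}(C^2)\|_2\le1$. Since $[F,F,y,y^\dagger]={\rm Tr}\,Y^\dagger EY'$, Hölder's inequality, which holds for all positive Schatten exponents, gives
$$
[F,F,y,y^\dagger]^2\le\|EY\|_{4/3}^2=\|Y^\dagger E^2Y\|_{2/3}\le\|E^2Y\|_1 .
\tag{14}
$$

Pad the matrices with zero columns to a common size. By polar decomposition, we can multiply $Y$ on the right by a unitary so that its inner product with $E^2$ becomes $\|E^2Y\|_1$. This does not change $s$. Normalizing the two vectors can only increase their inner product.

For $y=x$ we have $Y=\psi$, and by eqs.(13) and (14) the resulting angle to $E^2$ is at most $\arccos t^4$. For $y=F$ the angle is at most $\arccos t^8$. In the second case the blocks $CF_dC$ are Hermitian, so $s=0$. Lemma 2 and the bound $\arccos z\le\sqrt{2\log(1/z)}$ now give
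$$|s(\psi)|\le2\ell\,(\sqrt8+4)\sqrt{\log(1/t)} .$$
Since $4(\sqrt8+4)^2<200$, eq.(10) follows. ∎

To iterate Lemma 3 along a row, we deform the norm (7) so that it favors states of high entropy. Fix $0<\theta<1$ and $r=2/(1-\theta)$. For a Hermitian tuple $A$, put
$$
|A|_\theta^2=\max\{\,{\rm Tr}\,X\Phi_A(X):\ X\ge0,\ \|X\|_r=1\,\}.
\tag{15}
$$
The next lemma shows that the deformation has no effect on the growth rate to first order in $\theta$.

**Lemma 4.** $\;|AW|_\theta\le e^{g\theta^2/4}\,|A|_\theta$.

*Proof.* Normalize $|A|_\theta=1$. Let $X_0$ be a maximizer in eq.(15), and let $P$ project onto its kernel. Testing $X_0+\delta P$ with $\delta>0$ gives
$$1+2\delta\,{\rm Tr}\,P\Phi_A(X_0)+\delta^2\,{\rm Tr}\,P\Phi_A(P)\le1+O(\delta^r).$$
Both traces are nonnegative and $r>2$, so both vanish. This means $PA_a=0$ for all $a$. We may therefore restrict to the support of $X_0$, where stationarity gives $\Phi_A(X_0)=X_0^{r-1}$.

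Set $\nu=X_0^r$, which is a density matrix, and put
$$\beta=\nu^{\theta/4}=X_0^{(r-2)/4},\qquad F_a=\beta^{-1}A_a\beta^{-1}.$$
Then $\Phi_F(\nu^{1/2})=\nu^{1/2}$. Hence $|F|=1$ by the fixed-point test, and $|FW|\le1$ by Lemma 1.

Now let $X$ be positive definite on the enlarged space, and write $\beta$ also for $\beta\otimes1$. Scale $X$ so that $\tau=\beta X\beta$ has $\|\tau\|_2=1$. The $q$ block rows of $\tau$ form a unit vector $\psi$ with $\rho_R=\tau^2$, and $\rho_L$ is the partial trace of $\tau^2$ over $\mathbb C^q$. Put $s=s(\psi)$. Lemma 3 with $G=FW$ gives
$$
{\rm Tr}\,X\Phi_{AW}(X)={\rm Tr}\,\tau\Phi_{FW}(\tau)\le e^{-s^2/(2g)} .
\tag{16}
$$

It remains to bound $\|X\|_r$ from below. For $0\le z\le1$ let
$$f(z)=\log\|\beta^{-z}\tau\beta^{-z}\|_{2/(1-\theta z)} .$$
The three-lines theorem for Schatten norms$^{16)}$ states that a bounded analytic matrix function $\Gamma$ on the strip $0\le{\rm Re}\,z\le1$ obeys
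$$\|\Gamma(z)\|_p\le\Big(\sup_y\|\Gamma(iy)\|_2\Big)^{1-z}\Big(\sup_y\|\Gamma(1+iy)\|_r\Big)^z,\qquad \frac1p=\frac{1-z}2+\frac zr .$$
Imaginary powers of $\beta$ are unitary and $f(0)=0$, so $f(z)\le zf(1)$. Consequently
$$
\log\|X\|_r=f(1)\ge f'(0)
=-\frac\theta2{\rm Tr}\,\rho_L\log\nu-\frac\theta2S(\tau^2)\ge-\frac{\theta s}2 .
\tag{17}
$$
The last step uses the positivity of relative entropy. By eqs.(16) and (17),
$$\frac{{\rm Tr}\,X\Phi_{AW}(X)}{\|X\|_r^2}\le\exp\Big(\theta s-\frac{s^2}{2g}\Big)\le e^{g\theta^2/2}.$$
Singular $X$ are covered by continuity. ∎

*Proof of (A).* The lower bound is eq.(5). For the upper bound, fix a label $e$ and start from the scalar tuple $A_c=\delta_{ec}$. Then $(AW^N)_c=R^{(N)}_{ec}$. Keeping only the term $c=e$ in eq.(15), and writing $R=R^{(N)}_{ee}$, we obtain from Lemma 4
$${\rm Tr}\,XRXR\le e^{g\theta^2N/2}\,\|X\|_r^2\qquad(X\ge0).$$
For real $M>2$, choose $\theta=2/M$ and $X=(R^2)^{(M-2)/4}$. The inequality becomes $\|R\|_M\le e^{gN/M^2}$, and this extends to $M=2$ by continuity. Summing over $e$ gives $\|T_N\|_M\le q\,e^{gN/M^2}$. Hence, for even $M$ and $N$,
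$$\lambda_M^N\le{\rm Tr}\,T_M^N={\rm Tr}\,T_N^M\le q^Me^{gN/M}.$$
Take the $N$-th root and let $N\to\infty$. ∎

We turn to the density matrix. Let $\Pi(N,M)=\Pi(M,N)$ be the sum of the squared moduli of the weights of an $N\times M$ block, taken over all its boundary labels. Then $\Pi(N,M)={\rm Tr}\,\Phi^M(1)$, where $\Phi=\Phi_{R^{(N)}}$ is self-adjoint with norm $\lambda_{2N}$. For even $M$ this equals $\|\Phi^{M/2}(1)\|_2^2$. Thus every symmetric tensor satisfies
$$
\Pi(N,M+j)\le\lambda_{2N}^{\,j}\,\Pi(N,M)\qquad(M\ \text{even},\ j\ge0).
\tag{18}
$$
By (A), $\Pi(2,2)\le q^2\lambda_4^2\le e^g$. For even $h$, two applications of eq.(18) give
$$\Pi(2h,2h)\le\lambda_{4h}^h\lambda_{2h}^h\,\Pi(h,h)\le e^{g}\,\Pi(h,h).$$
Each doubling therefore costs only a constant factor, and
$$
\Pi(2^k,2^k)\le e^{gk}\qquad(k\ge1).
\tag{19}
$$

*Proof of (B).* Complementary intervals have the same nonzero spectrum, so we may assume $j\le N/2$. For $j<4$ the bound ${\rm Tr}\,\rho_j^{1/2}\le q^{3/2}$ suffices. Otherwise choose $h=2^k$ with $2h\le j<4h$.

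We have $\Omega=\lambda_N^{-h}T_N^h\Omega$ and $\lambda_N\ge1$. Cut the $h$ rows into a $j\times h$ block $I$ over the interval and the complementary block $I'$. Regard $I'$ as a map from its bottom labels to its top and side labels.

The block $I'$ consists of two $h\times h$ end squares with $N-j-2h$ columns between them. Each end square is a tuple, labelled by its inner side, of norm at most $\Pi(h,h)^{1/2}$. Lemma 1 for columns and eq.(8) give $\|I'\|\le\Pi(h,h)\le e^{gk}$. Also, eqs.(18) and (19) give
$$\|I\|_2^2=\Pi(h,j)\le e^{g(k+3/2)}.$$

View $T_N^h\Omega$ as a matrix between the interval and its complement. It is the product of $I$ and $(1\otimes I')\Omega$, each reshaped as a matrix. Hence
$${\rm Tr}\,\rho_j^{1/2}=\|\Omega\|_1\le\|I\|_2\,\|I'\|\le e^{3g(k+1)/2}\le j^{3g}.$$

The entropy bound follows from $S(\rho)\le2\log{\rm Tr}\,\rho^{1/2}$. If $\omega_1\ge\omega_2\ge\cdots$ are the eigenvalues of $\rho_j$, then
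$$\sum_{i>m}\omega_i\le\omega_m^{1/2}\,{\rm Tr}\,\rho_j^{1/2}\le({\rm Tr}\,\rho_j^{1/2})^2/m .$$
This is the bound on the discarded weight. ∎

*Proof of (C).* We first truncate $\Omega$ at every cut, as in ref.17. Let $N$ be even and $m'=\lceil16N^{6g+2}\rceil$. Let $P_j$ project onto the leading $m'$ eigenvectors of the density matrix of the first $j$ edges, and put $\phi=P_1P_2\cdots P_{N-1}\Omega$.

The vector $\phi$ has norm at most one and Schmidt rank at most $m'$ at each cut. Applying (B) to the shorter side of each cut gives
$$\|\Omega-\phi\|\le\sum_j\|(1-P_j)\Omega\|\le N^{3g+1}/\sqrt{m'}\le1/4 .$$
Thus $|\langle\phi|T_N|\phi\rangle|\ge\lambda_N/2\ge1/2$, and some label $e$ satisfies $|\langle\phi|R^{(N)}_{ee}|\phi\rangle|\ge1/(2q)$.

Let $\mathcal L_j$ be the support of the density matrix of $\phi$ on the first $j$ edges, with $\mathcal L_0=\mathbb C$. Let $F^{(j)}_c$ be the compression of $R^{(j)}_{ec}$ to $\mathcal L_j$, with $F^{(0)}_c=\delta_{ec}$. Since $\mathcal L_{j+1}\subset\mathcal L_j\otimes\mathbb C^q$, the tuple $F^{(j+1)}$ is a compression of $F^{(j)}W$. This is a block-spin recursion of the form used in ref.1.

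We have $|F^{(0)}|=1$ and $|F^{(N)}|\ge1/(2q)$. Hence $|F^{(j+1)}|/|F^{(j)}|\ge e^{-\ell/N}$ for some $j$. For this $j$ take
$$F=\frac{F^{(j)}}{|F^{(j)}|}\oplus\frac{F^{(j+1)}}{|F^{(j+1)}|},\qquad |F|=1 .$$
The operator in the numerator of eq.(6) can be compressed to
$$\frac{\sum_cF_c^{(j+1)}\otimes\overline{F_c^{(j+1)}}}{|F^{(j)}|\,|F^{(j+1)}|},$$
whose norm is at least $e^{-\ell/N}$. The matrices $F_a$ have size at most $2m'\le N^{7g}$. So $\kappa_m\ge e^{-\ell/N}$ whenever $m\ge N^{7g}$. Taking the largest even $N\le m^{1/(7g)}$ proves (C). ∎

For (D) we use an isotropic form of the higher-order tensor renormalization of Xie et al.$^{18)}$ Start from $V_0=W$, and pass from a symmetric tensor $V_k$ to $V_{k+1}$ as follows.

1. Contract a $2\times2$ block of $V_k$. Read the pair of labels on each side counterclockwise, and expand it in a Hermitian basis as in eq.(1). The result $U_k$ is symmetric. Its transfer matrix $T_N(U_k)$ is unitarily equivalent to $T_{2N}(V_k)^2$.

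2. Form the density matrix of one side, $\omega_{aa'}=\sum_{bcd}(U_k)_{abcd}\overline{(U_k)_{a'bcd}}$. It is real by eq.(3). Put $\Pi_k={\rm Tr}\,\omega=\|U_k\|_2^2$.

3. Choose a real matrix $Q$ with at most $m$ columns and $\|Q\|\le1$, such that $P=QQ^T$ satisfies
$$
\|(1-P)\,\omega\,(1-P)\|_2\le\Pi_k/\sqrt m .
\tag{20}
$$
Apply $Q^T$ to all four labels of $U_k$ to obtain the symmetric tensor $V_{k+1}$.

The leading $m$ eigenvectors of $\omega$ satisfy eq.(20) with a factor of two to spare. Indeed, if their eigenvalues sum to $p$, the squares of the other eigenvalues sum to at most $p(\Pi_k-p)/m\le\Pi_k^2/(4m)$.

*Proof of (D).* We claim that, for any normalization of $W$,
$$
\Big|\frac{\log\Pi_k}{8\cdot4^k}-\log\kappa\Big|\le\frac{g(k+1)}{8\cdot4^k}
\qquad\text{if } m\ge2^{16}e^{2gk}.
\tag{21}
$$
The quantity $\Pi_k$ is homogeneous of degree $8\cdot4^k$ in $W$, so we may keep $\kappa=1$ in the proof.

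We first bound $\Pi_k$ from above. Applying $Q^T$ to the top and bottom labels replaces each row $R$ by $\hat Q^TR\hat Q$, where $\hat Q=Q^{\otimes N}$ is a contraction. This cannot increase the partition function $\|T_N\|_M^M$ of an even torus. Nor can it increase $\Pi(2,2)=\|\sum_{ac}(R^{(2)}_{ac})^2\|_2^2$, because
$$0\le(\hat Q^TR\hat Q)^2\le\hat Q^TR^2\hat Q .$$
Both mirror symmetries survive this operation, so the same argument then applies to the left and right labels.

For even $N$ we conclude that $\lambda_N(V_{k+1})\le\lambda_{2N}(V_k)^2$. By (A),
$$\lambda_N(V_k)\le\lambda_{2^kN}^{2^k}\le e^{g/N}.$$
In particular $\kappa(V_k)\le1$. Equation (18) for $V_k$ gives
$$\Pi_{k+1}\le\Pi_{V_k}(4,4)\le\lambda_8(V_k)^2\lambda_4(V_k)^2\,\Pi_k\le e^g\,\Pi_k ,$$
and therefore
$$
\Pi_k\le e^{g(k+1)} .
\tag{22}
$$

For the lower bound, define a norm on arbitrary four-label tensors by
$$\mathcal N(X)=\sup_{|F|\le1}|FX| .$$
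By eq.(8) and the factorization (11), it is also the supremum of
$$\Big|\sum_{abcd}X_{abcd}\,{\rm Tr}\,u_aK_1v_bK_2y_cK_3z_dK_4\Big|$$
over tuples of norm at most one and matrices with $\|K_i\|_4\le1$. Hence $\mathcal N$ is invariant under rotation, and it does not increase when a contraction acts on any label. For symmetric $V$ we have $\mathcal N(V)=\kappa(V)$. One inequality is Lemma 1, and the other follows from $\|R^{(N)}_{ee}\|\le\mathcal N(V)^N$.

If $\omega_X$ is the density matrix of any one side of $X$, then
$$
\mathcal N(X)\le\|X\|_2,\qquad\mathcal N(X)^2\le\|\omega_X\|_2 .
\tag{23}
$$
The first bound follows from
$$|FX|^2\le\sum_c\Big\|\sum_aF_a\otimes X^{ac}\Big\|^2\le|F|^2\sum_{ac}\|X^{ac}\|^2 .$$
For the second, rotate the chosen side to the right and put $Y^{aa'}=\sum_cX^{ac}\otimes\overline{X^{a'c}}$. Then $\|Y\|_2=\|\omega_X\|_2$, and
$$|FX|^2=\Big\|\sum_{aa'}F_a\otimes Y^{aa'}\otimes\overline{F_{a'}}\Big\|\le|FY|\,|F|\le|F|^2\,\|Y\|_2 .$$

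Now insert $P$ on the four sides of $U_k$, one side at a time. Equations (20) and (23) give
$$\kappa(V_{k+1})\ge\mathcal N(P^{\otimes4}U_k)\ge\kappa(V_k)^4-4\,\Pi_k^{1/2}m^{-1/4}.$$
With $\delta_k=1-\kappa(V_k)$, eq.(22) yields
$$\delta_{k+1}\le4\delta_k+4e^{g(k+1)/2}m^{-1/4},\qquad\delta_0=0 .$$
Since $e^{g/2}\ge8$, induction gives $\delta_k\le8e^{gk/2}m^{-1/4}$. For $m$ as in eq.(21) this is at most $1/2$. Hence $\Pi_k\ge\mathcal N(U_k)^2=\kappa(V_k)^8\ge2^{-8}$, which together with eq.(22) proves eq.(21).

Accuracy $\epsilon$ thus requires $k=O(\log(1/\epsilon))$ steps, with $m$ polynomial in $1/\epsilon$. Because of the spare factor in eq.(20), it suffices to diagonalize $\omega/\Pi_k$ with a backward error that is an inverse power of $m$. After rounding and a slight rescaling, $Q$ is a contraction with dyadic entries of $O(\log m)$ bits. The tensor contractions are then done exactly, with a common denominator. If the initial bit length is $b$, the final one is $O(4^k(b+\log m))$, which is also polynomial. ∎

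The Ising model shows that (A) has the optimal order in $M$. At its critical point the exact solution gives$^{19)}$
$$\log\lambda_M-M\log\kappa=\frac{\pi}{12M}+o(1/M).$$
A stack of $k$ independent critical layers has $q=4^k$ and amplitude $k\pi/12$. Hence the best constant in (A) grows at least as $\log q$ and at most as $\log^2q$. Whenever a model satisfying eq.(2) has the conformal correction $\pi c/(6M)$, we obtain $c\le191\log^2(2q)$. This may be compared with the conjectured bound on the central charge of a quantum chain by its local dimension.$^{20)}$

Positivity across the diagonal cannot be dropped from (A). For Ising spins, the weight $w=(1+\sigma_1\sigma_2\sigma_3\sigma_4)/2$ has the full symmetry of the square. Its transfer matrix is the identity plus the global spin flip, so $\kappa=1$ while $\lambda_M=2$ for every $M$.

Within the class (2), the loss of accuracy near a critical point is therefore limited: the error of the optimal $m$-state approximation decreases at least as a fixed power of $m$, uniformly in the weights. The exponent proved here is very small and is not a practical error estimate. Statement (C) concerns the optimum in eq.(6). We do not show that the infinite-system iteration of ref.1 finds this optimum, and the algorithm in (D) uses a different order of blocking. Anisotropic weights and asymmetric transfer matrices are not covered.

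**References**

1) T. Nishino: J. Phys. Soc. Jpn. **64** (1995) 3598.

2) S. R. White: Phys. Rev. Lett. **69** (1992) 2863.

3) R. J. Baxter: J. Stat. Phys. **19** (1978) 461.

4) T. Nishino and K. Okunishi: J. Phys. Soc. Jpn. **65** (1996) 891.

5) I. Peschel, M. Kaulke and Ö. Legeza: cond-mat/9810174; K. Okunishi, Y. Hieida and Y. Akutsu: cond-mat/9810239.

6) M. B. Hastings: J. Stat. Mech. (2007) P08024.

7) T. Nishino, K. Okunishi and M. Kikuchi: Phys. Lett. **A213** (1996) 69; L. Tagliacozzo, T. R. de Oliveira, S. Iblisdir and J. I. Latorre: Phys. Rev. **B78** (2008) 024410; F. Pollmann, S. Mukerjee, A. M. Turner and J. E. Moore: Phys. Rev. Lett. **102** (2009) 255701.

8) S. Friedland: Linear Algebra Appl. **252** (1997) 199; N. J. Calkin and H. S. Wilf: SIAM J. Discrete Math. **11** (1998) 54; V. Bui: arXiv:2605.18164.

9) D. Gamarnik and D. Katz: arXiv:0807.1551; R. Pavlov: arXiv:1011.1983; B. Marcus and R. Pavlov: arXiv:1009.3063.

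10) S. Adams, R. Briceño, B. Marcus and R. Pavlov: arXiv:1508.06590.

11) M. Hochman and T. Meyerovitch: Ann. of Math. **171** (2010) 2011.

12) J. Fröhlich, B. Simon and T. Spencer: Commun. Math. Phys. **50** (1976) 79; J. Fröhlich, R. Israel, E. H. Lieb and B. Simon: Commun. Math. Phys. **62** (1978) 1.

13) G. Pisier: Mem. Amer. Math. Soc. **122** (1996) No. 585. The norm (7) is that of the operator Hilbert space OH, and the inequality in eq.(8) is due to U. Haagerup.

14) M. L. Liu, F. Kanitschar, A. Arqand and E. Y.-Z. Tan: arXiv:2210.04874.

15) F. Dupuis and O. Fawzi: IEEE Trans. Inf. Theory **65** (2019) 7596.

16) S. Beigi: J. Math. Phys. **54** (2013) 122202.

17) F. Verstraete and J. I. Cirac: Phys. Rev. **B73** (2006) 094423.

18) Z. Y. Xie, J. Chen, M. P. Qin, J. W. Zhu, L. P. Yang and T. Xiang: Phys. Rev. **B86** (2012) 045139.

19) A. E. Ferdinand and M. E. Fisher: Phys. Rev. **185** (1969) 832; H. W. J. Blöte, J. L. Cardy and M. P. Nightingale: Phys. Rev. Lett. **56** (1986) 742.

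20) J. I. Latorre and G. Sierra: arXiv:2403.17242.
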